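\documentclass[letterpaper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dt}{\partial_t}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nm}[1]{\|#1\|}
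\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\allowdisplaybreaks

\begin{document}

\title{Unfiltered Lattice Approximations to NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubic discrete NLS converges to a coupled system of cubic NLS with no restriction on the frequency content of the data. For $L^2$ data we obtain an explicit error bound, which gives the optimal rate $h^{s/2}$ for $H^s$ data, $0<s\leq4$. For data that are only bounded in $L^2$, and may carry a fixed share of their mass at the inflection points of the dispersion relation, we obtain the optimal rate in $H^{-\sigma}$, $0<\sigma<1$. Analogous results hold at every carrier frequency except the two inflection points, where the weak limit fails.
\end{abstract}

\keywords{lattice model, continuum limit, convergence rate, bilinear estimate, nonlinear Schr\"odinger equation.}

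\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lattice supports waves on the scale of its mesh that its continuum model does not see. Whether such waves can spoil the macroscopic description matters both for the derivation of effective equations and for the reliability of numerical schemes.

We study this question for the one-dimensional cubic discrete nonlinear Schr\"odinger equation
\begin{equation}\label{DNLS}\tag{DNLS}
\ui\dt u_n=-(u_{n+1}-2u_n+u_{n-1})+2\mu|u_n|^2u_n,\qquad n\in\Z,\quad \mu=\pm1 .
\end{equation}
Ouyang \cite{O} considered data of the form $u_n(0)=h\psi_0(hn)+(-1)^nh\phi_0(hn)$ with $\psi_0,\phi_0\in L^2(\R)$, where the two profiles are first truncated to frequencies $|\xi|\leq h^{-1+\gamma}$, $\gamma>0$. The main theorem of \cite{O} says that as $h\to0$ the solution is described, on times of order $h^{-2}$, by a coupled pair of cubic NLS. The proof is by compactness and gives no rate. The truncation keeps the data away from the inflection points $\pm\frac\pi2$ of the dispersion relation, where Strichartz estimates are not uniform in $h$.

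Our goal is to remove every assumption of this kind and to find the size of the error. We allow all data with $\nm{u(0)}_{\ell^2}^2=O(h)$.

\subsection{Problem Formulation}

\subsubsection{Rescaling and Carrier Frequencies}
For $0<h\leq1$ put $U(t,x)=h^{-1}u_{x/h}(h^{-2}t)$, $x\in h\Z$. We give each point of $h\Z$ the measure $h$, so that $\nm{U}_{L^2}^2=h^{-1}\nm{u}_{\ell^2}^2$, and we write $\widehat f(\xi)=h\sum_xf(x)e^{-\ui x\xi}$. With $m(D)$ denoting the Fourier multiplier with symbol $m$, \eqref{DNLS} becomes
\begin{equation}\label{U-eq}
\ui\dt U=\omega(D)U+\cN(U),\qquad \omega(\xi)=2h^{-2}(1-\cos h\xi),\qquad \cN(U)=2\mu|U|^2U .
\end{equation}

Fix $\theta\in(-\frac\pi2,\frac\pi2)$ and set
\[
\theta_+=\theta,\qquad \theta_-=\pi-\theta,\qquad \kappa=\cos\theta,\qquad \omega_\pm=\omega(\theta_\pm/h),\qquad c=2h^{-1}\sin\theta .
\]
The two \emph{carriers} $\theta_\pm$ have the same group velocity $c$, and every frequency other than $\pm\frac\pi2$ belongs to exactly one such pair. The limiting system for the envelopes $\Psi=(\psi,\phi)$ is
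\begin{equation}\label{NLS}\tag{NLS$_\theta$}
\begin{aligned}
\ui\dt\psi&=-\kappa\,\partial_x^2\psi+2\mu\big(|\psi|^2+2|\phi|^2\big)\psi,\\
\ui\dt\phi&=\phantom{-}\kappa\,\partial_x^2\phi+2\mu\big(|\phi|^2+2|\psi|^2\big)\phi,
\end{aligned}
\end{equation}
which we abbreviate as $\ui\dt\Psi=H\Psi+\cF(\Psi)$. The case $\theta=0$ is the one treated in \cite{O}. Finally, let
\begin{equation}\label{M-def}
(M,p)=(h^{-1/2},4)\quad\text{if }\theta=0,\qquad\qquad (M,p)=(h^{-1/3},3)\quad\text{if }\theta\neq0 .
\end{equation}
Thus $M$ is the envelope frequency at which the linear lattice and continuum flows drift apart in unit time.

\subsubsection{Solution Reconstruction}
Let $I_+=(-\frac\pi2,\frac\pi2)$ and $I_-=(\frac\pi2,\frac{3\pi}2)$. Define $\cR(t):L^2(h\Z)\to L^2(\R;\C^2)$ by $\cR(t)f=(f_+,f_-)$, where
\begin{equation}\label{R-def}
\widehat{f_\pm}(\xi)=e^{\ui t(\omega_\pm+c\xi)}\,\widehat f\big(\tfrac{\theta_\pm}{h}+\xi\big)\,\id_{I_\pm}(\theta_\pm+h\xi).
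\end{equation}
This is an isometry. The continuum representative of a lattice solution is
\[
\Psi^h(t)=\big(\psi^h(t),\phi^h(t)\big):=\cR(t)U(t).
\]
For $\theta=0$ it coincides with the reconstruction used in \cite{KOVW,O}. The adjoint $\cE(t)=\cR(t)^*$ restricts $\widehat{f_\pm}$ to $\{\theta_\pm+h\xi\in I_\pm\}$ and then forms
\begin{equation}\label{E-def}
\sum_\pm e^{\ui(\theta_\pm x/h-\omega_\pm t)}f_\pm(x-ct),\qquad x\in h\Z .
\end{equation}
Since $\cE\cR$ is the identity, $\nm{U(t)-\cE(t)\Psi(t)}_{L^2}\leq\nm{\Psi^h(t)-\Psi(t)}_{L^2}$. So an $L^2$ bound for $\Psi^h-\Psi$ is also a long-wave approximation on the lattice. We write $\cR_\theta,\cE_\theta$ when $\theta$ varies.

\subsection{Main Results}

Both \eqref{U-eq} and \eqref{NLS} are globally well-posed in $L^2$; see Section~\ref{S:GWP}. Our first theorem compares any lattice solution with any continuum solution.

\begin{theorem}\label{T:strong}
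Let $|\theta|<\frac\pi2$, $R>0$, and $m_h(\xi)=\min\{1,\langle\xi\rangle/M\}^p$. There is $C=C(\theta,R)$ with the following property. If $0<h\leq1$, $U$ solves \eqref{U-eq} with $\nm{U(0)}_{L^2}\leq R$, and $\Psi$ solves \eqref{NLS} with data $\nm{\Psi_0}_{L^2}\leq R$, then for all $t\in\R$
\begin{equation}\label{E:strong}
\nm{\Psi^h(t)-\Psi(t)}_{L^2}\leq Ce^{C|t|}\Big(\nm{\Psi^h(0)-\Psi_0}_{L^2}+\nm{m_h(D)\Psi_0}_{L^2}\Big).
\end{equation}
\end{theorem}

The last norm tends to zero for every $\Psi_0\in L^2$, and it is at most $M^{-s}\nm{\Psi_0}_{H^s}$ for $0\leq s\leq p$. The second theorem needs no convergence or compactness of the data. Here $P_{\leq K}$ is the sharp cutoff to $|\xi|\leq K$.

\begin{theorem}\label{T:weak}
Let $|\theta|<\frac\pi2$, $R>0$, and $0<\sigma<1$. There is $C=C(\theta,R,\sigma)$ with the following property. If $0<h\leq1$, $U$ solves \eqref{U-eq} with $\nm{U(0)}_{L^2}\leq R$, and $\Psi$ solves \eqref{NLS} with $\Psi(0)=\Psi^h(0)$, then for all $t\in\R$ and $K\geq1$
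\begin{align}
\nm{P_{\leq K}\big(\Psi^h(t)-\Psi(t)\big)}_{L^2}&\leq Ce^{C|t|}(K/M)^\sigma,\label{E:weak1}\\
\nm{\Psi^h(t)-\Psi(t)}_{H^{-\sigma}}&\leq Ce^{C|t|}M^{-\sigma}.\label{E:weak2}
\end{align}
\end{theorem}

\begin{corollary}\label{C:main}
Let $U^h$ be solutions of \eqref{U-eq} whose $L^2$ norms stay bounded as $h\to0$, and let $T>0$.
\begin{enumerate}[\upshape(i)]
\item Let $|\theta|<\frac\pi2$. If $\cR_\theta(0)U^h(0)\rightharpoonup\Psi_0$ weakly in $L^2$, then $\cR_\theta(t)U^h(t)\rightharpoonup\Psi(t)$ uniformly for $|t|\leq T$, where $\Psi$ solves \eqref{NLS} with data $\Psi_0$.
\item Let $\theta_1,\dots,\theta_k\in(-\frac\pi2,\frac\pi2)$ be distinct, and let $\Psi_j$ be an $L^2$ solution of \eqref{NLS} with $\theta=\theta_j$. If
\[
\Big\|U^h(t)-\sum_{j=1}^k\cE_{\theta_j}(t)\Psi_j(t)\Big\|_{L^2}\to0
\]
for $t=0$, then the same holds uniformly for $|t|\leq T$.
\end{enumerate}
\end{corollary}

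\begin{remark}
We compare these statements with earlier work.
\begin{enumerate}
\item Theorem~\ref{T:strong} with $\theta=0$ contains the main theorem of \cite{O}, with point values of $L^2$ functions interpreted through $\cE$. It applies to every discretization with $\Psi^h(0)\to\Psi_0$ in $L^2$. When $\Psi_0\in H^s$, $s>0$, and the initial error is a positive power of $h$, it gives convergence up to times $|t|\simeq\log(1/h)$.

\item For example, let $\theta=0$ and define the data by averaging $\psi_0,\phi_0$ over cells of length $h$ centered at the lattice points. Averaging is bounded on $L^2$ and has symbol $1+O(h^2\xi^2)$, so the initial error is $O(\nm{m_h(D)\Psi_0}_{L^2})$. Taking $\phi_0=0$, we find that the standard finite difference scheme for cubic NLS converges for all $L^2$ data, and with rate $h^{s/2}$ for $H^s$ data, $0<s\leq4$.

For energy-class data, weak convergence is due to Kirkpatrick, Lenzmann and Staffilani \cite{KLS} and strong convergence to Hong and Yang \cite{HY}; see Chauleur \cite{Ch} for higher norms. For rough data, Ignat and Zuazua \cite{IZ1,IZ2} restored uniform Strichartz estimates by viscosity or two-grid filtering. Without such a modification their analysis does not reach $L^2$ and gives logarithmic rates for $0<s<\frac12$. On the circle, Choi \cite{Choi} recently obtained the rate $h^{s/2}$ with polynomial growth in time (in the defocusing case or for small mass), using a filtered scheme when $s<1$.

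\item Killip, Ouyang, Visan and Wu \cite{KOVW} proved the $L^2$ continuum limit of the Ablowitz--Ladik system, also for truncated data. The closest analogue of Theorem~\ref{T:weak} that we know is the $H^{-1}$ estimate of Koch and Liu \cite{KL} for the KdV limit of the FPU chain. We know of no earlier continuum limit for \eqref{DNLS} that allows a fixed amount of mass at $\pm\frac\pi2$. For regular envelopes, the weak interaction of packets with different carriers is known in other models; see \cite{CCSU}.

\item Section~\ref{S:sharp} shows that the rates $M^{-s}$ and $M^{-\sigma}$ are optimal, and that Corollary~\ref{C:main}(i) has no analogue at $\theta=\frac\pi2$. We do not describe the evolution of rough waves located at the inflection points; we prove that they have no effect on the other carriers in the limit. We make no claim about the endpoint $\sigma=1$ or about the optimality of the factor $e^{C|t|}$.
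\end{enumerate}
\end{remark}

\subsection{Method}

In \cite{KOVW,O} one shows that very little mass reaches the inflection points and deduces uniform Strichartz bounds for the whole solution. For general data no such smallness is available. We instead estimate the whole solution only on time intervals of length $h^{1/2}$, where mass conservation suffices.

This is enough because a wave far from the carriers moves relative to them with speed about $h^{-1}$. Every interaction between the two is either transversal in two pairs or nonresonant, and has size about $h$ on each short interval. There are $h^{-1/2}$ such intervals, so the total effect is about $h^{1/2}$. An iteration over nested frequency windows then gives bounds on unit time intervals near the carriers. Theorem~\ref{T:strong} follows from an $L^2$ identity for the error, in which every term contains a factor of the approximate solution. Theorem~\ref{T:weak} follows from a difference estimate in a norm that discounts high frequencies.

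Several tools are borrowed. Estimates on frequency-dependent time intervals go back to \cite{BGT,KTz}. The space of bounded $2$-variation and the facts in Lemma~\ref{L:X} come from \cite{KT1,HHK}, and such spaces were applied to a continuum limit in \cite{KL}. Splitting cubic interactions into transversal and nonresonant ones is standard for NLS; see for instance \cite{KT2,IT}. A lattice bilinear estimate of the type \eqref{bil-free} appears in \cite{O}.

\section{Preliminaries}

\subsection{Notation and Convention}

Implicit constants may depend on $\theta$, $R$ and the exponents $\sigma,\ep$. They do not depend on $h$, the solutions, the frequency thresholds or the time intervals. ``Small $h$'' refers to a threshold with the same dependence. Time intervals $I,J$ are of the form $[t_0,t_1)$. We write $L^qL^r$ for $L^q_tL^r_x$ and $\langle f,g\rangle=\int f\bar g\,dx$. On the lattice,
\begin{equation}\label{Bern}
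\nm{f}_{L^\infty}\leq h^{-1/2}\nm{f}_{L^2}.
\end{equation}

The estimates of Subsections~\ref{SS:norms} and \ref{SS:Str} and of Section~\ref{S:quad} are proved in two settings at once.
\begin{itemize}
\item \emph{On the lattice}, $\omega$ is given by \eqref{U-eq}, and $d(\xi)$ is the distance in $\R/\frac{2\pi}h\Z$ from $\xi$ to $\{\theta_+/h,\theta_-/h\}$. A frequency is \emph{regular} if $d(\xi)\leq\kappa/(2h)$. In that case $|\cos h\xi|\geq\kappa/2$.
\item \emph{On the line}, $\omega(\xi)$ is to be read as $\kappa\xi^2$, $d(\xi)=|\xi|$, and every frequency is regular.
\end{itemize}
A function is \emph{regular} if its spatial Fourier transform is supported on regular frequencies. We let $P_{\leq K}$ be the sharp cutoff to $\{d\leq K\}$ and $P_{>K}=1-P_{\leq K}$. On the lattice,
\[
\omega'(\xi)-c=4h^{-1}\sin\big(\tfrac{h\xi-\theta_+}2\big)\sin\big(\tfrac{\theta_--h\xi}2\big),
\]
so $|\omega'(\xi)-c|\simeq d(\xi)$. Hence there is $\Lambda=\Lambda(\theta)\geq2$ such that, in both settings,
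\begin{equation}\label{sep}
d(\xi)\leq K,\quad d(\xi')>\Lambda K\qquad\Longrightarrow\qquad|\omega'(\xi)-\omega'(\xi')|\geq K .
\end{equation}

\subsection{Norms}\label{SS:norms}

For $f:\R\to L^2$ let $\tilde f(t)=e^{\ui t\omega(D)}f(t)$. The space $X$ consists of the right-continuous $f$ with bounded time support for which
\[
\nm{f}_X=\sup_{s_0<\dots<s_n}\Big(\sum_{k=1}^n\nm{\tilde f(s_k)-\tilde f(s_{k-1})}_{L^2}^2\Big)^{1/2}<\infty .
\]
We put
\[
\nm{f}_{X(J)}=\nm{\id_Jf}_X,\qquad \nm{F}_{X^*(J)}=\sup_{\nm{g}_X\leq1}\Big|\int_J\langle F,g\rangle\,dt\Big|\leq\nm{F}_{L^1(J;L^2)},
\]
and, on the lattice, we use the short-time norm
\[
\nm{f}_Y=\sup_{|I|\leq h^{1/2}}\nm{f}_{X(I)} .
\]
Directly from the definitions, $\nm{f}_{L^\infty L^2}\leq\nm{f}_X$ and $\nm{f}_{X(J)}\ls\nm{f}_X$. Sharp Fourier cutoffs are contractions on $X$ and $Y$. The operators $\cT_sf(t)=e^{-\ui s\omega(D)}f(t-s)$ translate $\tilde f$ in time, so they are isometries of $X$ and $Y$. If $J$ is partitioned into intervals $I_k$, then
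\begin{equation}\label{glue}
\nm{f}_{X(J)}^2\ls\sum_k\nm{f}_{X(I_k)}^2,
\end{equation}
because each $I_k$ meets at most two increments that are not contained in it.

For pairs $F=(f_+,f_-)$ on the line we define $X$ in the same way, with $\tilde F=e^{\ui tH}F$. Then $\nm{F}_X\simeq\nm{f_+}_X+\nm{\overline{f_-}}_X$, and all scalar estimates apply to $f_+$ and $\overline{f_-}$.

\begin{lemma}\label{L:X}
Let $J=[t_0,t_1)$.
\begin{enumerate}[\upshape(a)]
\item If $(\ui\dt-\omega(D))f=F\in L^1(J;L^2)$ on $J$, then $\nm{f}_{X(J)}\ls\nm{f(t_0)}_{L^2}+\nm{F}_{X^*(J)}$.
\item $\nm{f-\cT_sf}_{L^2L^2}\leq|s|^{1/2}\nm{f}_X$.
\item If $f$ is supported in $J$ and $\nm{f}_X=1$, then $f=\sum_{n\geq0}f_n$ in $L^\infty L^2$. Here each $f_n$ is supported in $J$ and in the Fourier support of $f$, and on each of $O(4^n)$ intervals partitioning $J$ it is a free solution with $L^2$ norm $O(2^{-n})$.
\end{enumerate}
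\end{lemma}

\begin{proof}
(a) For $s_0<\dots<s_n$ in $J$, the $\ell^2$ norm of the increments of $\tilde f$ equals $|\int\langle F,g\rangle\,dt|$ for some $g$ with $\tilde g=\sum\id_{[s_{k-1},s_k)}a_k$ and $\sum\nm{a_k}_{L^2}^2=1$. Such a $g$ has $\nm{g}_X\leq2$. This also controls $\sup_J\nm{f}_{L^2}$, and hence the jumps at the ends of $J$.

(b) The square of the left side is $\int_0^{|s|}\sum_{k\in\Z}\nm{\tilde f(t+ks)-\tilde f(t+(k-1)s)}_{L^2}^2\,dt$.

(c) Fix $n$. Put $s_0=t_0$ and $s_{k+1}=\inf\{t>s_k:\nm{\tilde f(t)-\tilde f(s_k)}_{L^2}>2^{-n}\}$. By right-continuity each increment has norm at least $2^{-n}$, so at most $4^n+1$ of these times lie in $J$. The step function $g_n=\id_J\sum_k\id_{[s_k,s_{k+1})}\tilde f(s_k)$ is within $2^{-n}$ of $\tilde f$. Take $\tilde f_0=g_0$ and $\tilde f_n=g_n-g_{n-1}$.
\end{proof}

\subsection{Passage Between Lattice and Continuum Functions}

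Let $h$ be small enough that $3M\leq\kappa/(2h)$. On pairs with Fourier support in $[-3M,3M]$, the map $\cE(t)$ is given by \eqref{E-def} with no truncation. By Poisson summation it preserves $L^2$ inner products there, and
\[
\cE P_{\leq K}\Psi^h=P_{\leq K}U\qquad\text{for }K\leq3M .
\]
The mismatch between the two dispersion relations is $\delta=\operatorname{diag}(\delta_+,\delta_-)$, where
\begin{equation}\label{delta}
\begin{aligned}
\delta_\pm(\xi)&=\omega\big(\tfrac{\theta_\pm}h+\xi\big)-\omega_\pm-c\xi\mp\kappa\xi^2\\
&=\pm\kappa\big(\omega(\xi)-\xi^2\big)+2h^{-2}\sin\theta\,(\sin h\xi-h\xi).
\end{aligned}
\end{equation}
By Taylor's theorem and \eqref{M-def},
\begin{equation}\label{delta-bd}
|\delta_\pm(\xi)|\ls(|\xi|/M)^p\qquad\text{for }|\xi|\leq h^{-1}.
\end{equation}

\begin{lemma}\label{L:E}
Let $F=(f_+,f_-)$ have spatial Fourier support in $[-M,M]$, and let $A_\pm$ be the two summands of $\cE F$ in \eqref{E-def}. Then
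\begin{gather}
(\ui\dt-\omega(D))\cE F=\cE\big(\ui\dt-H-\delta(D)\big)F,\label{E-lin}\\
\cN(\cE F)=\cE\cF(F)+\cB(F),\qquad \cB(F):=2\mu\big(A_+^2\overline{A_-}+A_-^2\overline{A_+}\big).\label{E-non}
\end{gather}
Moreover, $\nm{\cE F}_{X(J)}\simeq\nm{F}_{X(J)}$ whenever $|J|\leq1$.
\end{lemma}

\begin{proof}
The first identity follows by taking Fourier transforms, and the second by expanding $|A_++A_-|^2(A_++A_-)$. Up to a shift in frequency, the Fourier transform of $e^{\ui t\omega(D)}\cE F$ is $e^{\ui t\delta(\xi)}$ times that of $e^{\ui tH}F$. By \eqref{delta-bd}, the unitary operators $e^{\pm\ui t\delta(D)}$ are uniformly Lipschitz in $t$ on frequencies $|\xi|\leq M$. They therefore preserve the $2$-variation norm on $J$ up to a constant.
\end{proof}

The two terms of $\cB(F)$ are located near the frequencies $\beta_\pm/h$, where $\beta_\pm=2\theta_\pm-\theta_\mp$. Since $\cos\beta_\pm=\mp\cos3\theta=\mp(4\kappa^3-3\kappa)$, we have
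\begin{equation}\label{B-phase}
\omega(\beta_\pm/h)-2\omega_\pm+\omega_\mp=\pm8\kappa^3h^{-2}.
\end{equation}
Moving the frequencies by $O(M)$ changes the left side by $O(M/h)=o(h^{-2})$.

\subsection{Dispersive and Strichartz Estimates}\label{SS:Str}

On regular frequencies $|\omega''|\geq\kappa$. Van der Corput's lemma and the $TT^*$ argument then give $\nm{e^{-\ui t\omega(D)}a}_{L^4L^\infty}\ls\nm{a}_{L^2}$ for regular $a$. For arbitrary $a$ on the lattice, the $L^6_t\ell^\infty_n$ estimate of Stefanov and Kevrekidis \cite{SK} reads, after rescaling, $\nm{e^{-\ui t\omega(D)}a}_{L^6L^\infty}\ls h^{-1/6}\nm{a}_{L^2}$.

\begin{lemma}\label{L:Str}
If $f$ is regular, then
\begin{equation}\label{Str-reg}
\nm{f}_{L^4L^\infty}\ls\nm{f}_X .
\end{equation}
On the lattice, every $f\in X$ satisfies
\begin{equation}\label{Str-short}
\nm{f}_{L^2(I;L^\infty)}\ls\big(|I|h^{-1/2}\big)^{1/3}\nm{f}_{X(I)},
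\end{equation}
and if $f$ is supported in a time interval of length at most one, then
\begin{equation}\label{Str-Y}
\nm{f}_X+\nm{f}_{L^4L^\infty}\ls h^{-1/4}\nm{f}_Y .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:X}(c), an $L^qL^\infty$ bound for free solutions extends to $X$ when $q>2$, because $\sum_n4^{n/q}2^{-n}<\infty$. This gives \eqref{Str-reg} and $\nm{f}_{L^6L^\infty}\ls h^{-1/6}\nm{f}_X$. H\"older's inequality in time then gives \eqref{Str-short}, and also $\nm{f}_{L^4(I;L^\infty)}\ls h^{-1/8}\nm{f}_Y$ for $|I|\leq h^{1/2}$. Summing fourth powers over $O(h^{-1/2})$ intervals, and using \eqref{glue} for the $X$ norm, we get \eqref{Str-Y}.
\end{proof}

\begin{lemma}\label{L:bil}
Let $0<\ep<1$. Let $f,g\in X$ be supported in $J$, $|J|\leq1$, with $f$ regular. If $|\omega'(\xi)-\omega'(\xi')|\geq K$ for all $\xi,\xi'$ in the respective Fourier supports, then
\[
\nm{fg}_{L^2L^2}\ls K^{-(1-\ep)/2}\nm{f}_X\nm{g}_X .
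\]
\end{lemma}

\begin{proof}
Consider first free solutions with data $a,b$. At frequency $\xi$, their product has Fourier transform $\frac1{2\pi}\int e^{-\ui t\Phi(\eta)}\widehat a(\eta)\widehat b(\xi-\eta)\,d\eta$, where $\Phi(\eta)=\omega(\eta)+\omega(\xi-\eta)$. The phase is a quadratic polynomial, or a trigonometric polynomial of degree at most one in $h\eta$, so the domain splits into two intervals of monotonicity. Also $|\Phi'|\geq K$ on the support of the integrand. Changing variables on each interval and applying Plancherel in $t$ and $x$ gives
\begin{equation}\label{bil-free}
\nm{e^{-\ui t\omega(D)}a\cdot e^{-\ui t\omega(D)}b}_{L^2L^2}\ls K^{-1/2}\nm{a}_{L^2}\nm{b}_{L^2}.
\end{equation}
Now normalize $f,g$ and decompose them by Lemma~\ref{L:X}(c). Applying \eqref{bil-free} on the $O(4^{\max(n,m)})$ intervals of the common partition gives $\nm{f_ng_m}_{L^2L^2}\ls K^{-1/2}$. We also have
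\[
\nm{f_ng_m}_{L^2L^2}\leq\nm{f_n}_{L^4L^\infty}\nm{g_m}_{L^\infty L^2}\ls2^{-n/2-m}.
\]
Take the geometric mean with weights $1-\ep$ and $\ep$, and sum over $n,m$.
\end{proof}

We write
\[
\cQ(f_1,f_2,f_3,f_4)=\iint f_1\overline{f_2}f_3\overline{f_4}\,dx\,dt .
\]
For functions supported in $J$ and any labeling $\{i,j,k,l\}=\{1,2,3,4\}$, H\"older's inequality gives
\begin{equation}\label{Holder}
|\cQ|\leq|J|^{1/2}\nm{f_i}_{L^4L^\infty}\nm{f_j}_{L^4L^\infty}\nm{f_k}_{L^\infty L^2}\nm{f_l}_{L^\infty L^2}.
\end{equation}
For pairs on the line, each term of $\int\langle\cF(F),g\rangle\,dt$ is, up to complex conjugation, a multiple of $\cQ$ evaluated at functions among $f_+,\overline{f_-},g_+,\overline{g_-}$, with the component of $g$ in the last slot. For instance, $\iint|f_-|^2f_+\overline{g_+}=\cQ(\overline{f_-},\overline{f_-},f_+,g_+)$. The same is true of the trilinear terms that arise from differences of $\cF$. Thus scalar estimates for $\cQ$ apply to the system.

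\section{Conserved Quantities and Well-posedness}\label{S:GWP}

Equation \eqref{U-eq} is an ordinary differential equation in $L^2(h\Z)$ that conserves $\nm{U}_{L^2}$, so its solutions are global. Tsutsumi's contraction argument \cite{Ts} applies unchanged to \eqref{NLS}. It gives a unique global solution in $C_tL^2\cap L^4_{\rm loc}L^\infty$, which conserves $\nm{\Psi}_{L^2}$ and retains any $H^p$ regularity of the data. This solution belongs to $L^6_{\rm loc}L^6$, so for $\theta=0$ it is the one considered in \cite{O}. We need the following standard properties; part (c) follows Goubet and Molinet \cite{GM}.

\begin{proposition}\label{P:NLS}
Let $\Psi,\Psi',\Psi_j$ be solutions of \eqref{NLS} with $L^2$ norms at most $R$.
\begin{enumerate}[\upshape(a)]
\item $\nm{\Psi}_{X(J)}\ls\nm{\Psi(0)}_{L^2}$ whenever $|J|\leq1$.
\item $\nm{\Psi(t)-\Psi'(t)}_{L^2}\ls e^{C|t|}\nm{\Psi(0)-\Psi'(0)}_{L^2}$ and $\nm{\Psi(t)}_{H^p}\ls e^{C|t|}\nm{\Psi(0)}_{H^p}$.
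\item If $\Psi_j(0)\rightharpoonup\Psi(0)$ in $L^2$, then $\Psi_j(t)\rightharpoonup\Psi(t)$ locally uniformly in $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cF(\Psi)\in L^1_{\rm loc}L^2$, the norm in (a) is finite. Lemma~\ref{L:X}(a), \eqref{Holder} and \eqref{Str-reg} give
\[
\nm{\Psi}_{X(J)}\ls\nm{\Psi(0)}_{L^2}+|J|^{1/2}R^2\nm{\Psi}_{X(J)} .
\]
This proves (a) for short intervals, and \eqref{glue} gives the general case. In particular $\int_{-T}^T\nm{\Psi}_{L^\infty}^2\,dt\ls1+T$. Part (b) now follows from Gr\"onwall's inequality and
\begin{equation}\label{Moser}
\begin{aligned}
\nm{\cF(\Psi)-\cF(\Psi')}_{L^2}&\ls\big(\nm{\Psi}_{L^\infty}^2+\nm{\Psi'}_{L^\infty}^2\big)\nm{\Psi-\Psi'}_{L^2},\\
\nm{\cF(\Psi)}_{H^p}&\ls\nm{\Psi}_{L^\infty}^2\nm{\Psi}_{H^p}.
\end{aligned}
\end{equation}

For (c), work on $[-T,T]$. The $\Psi_j$ are bounded in $L^\infty L^2\cap L^4L^\infty\subset L^6L^6$. Hence $\cF(\Psi_j)$ is bounded in $L^2L^2$ and $\dt\Psi_j$ in $L^2H^{-2}$. By Duhamel's formula and the local smoothing estimate \cite{CS}, the $\Psi_j$ are bounded in $L^2H^{1/2}_{\rm loc}$. By the Arzel\`a--Ascoli and Aubin--Lions theorems, every subsequence has a further subsequence that converges weakly in $L^2_x$, uniformly in $t$, and strongly in $L^2L^2_{\rm loc}$. Interpolation with $L^6L^6$ gives convergence in $L^3L^3_{\rm loc}$, so the limit solves \eqref{NLS}. It lies in $L^\infty L^2\cap L^4L^\infty$, hence in $C_tL^2$, and it equals $\Psi$ by uniqueness.
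\end{proof}

\section{Separation of Group Velocities}\label{S:quad}

In this section we show that a function supported near the carriers interacts weakly with any triple that contains a distant frequency.

\begin{proposition}\label{P:key}
Let $0<\ep<1$, $K\geq1$, and let $f_1,\dots,f_4\in X$ be supported in $J$, $|J|\leq1$. Suppose that $f_4=P_{\leq K}f_4$ and that $f_j=P_{>\Lambda^2K}f_j$ for some $j\in\{1,2,3\}$.
\begin{enumerate}[\upshape(a)]
\item If all four functions are regular, then
\[
|\cQ(f_1,f_2,f_3,f_4)|\ls\min\{|J|^{1/2},K^{-1+\ep}\}\prod_{i=1}^4\nm{f_i}_X .
\]
\item On the lattice, if $\Lambda K\leq\kappa/(2h)$, then with no further condition on $f_1,f_2,f_3$,
\[
|\cQ(f_1,f_2,f_3,f_4)|\ls h^{-1/2}K^{-1+\ep}\nm{f_1}_Y\nm{f_2}_Y\nm{f_3}_Y\nm{f_4}_X .
\]
\end{enumerate}
\end{proposition}

The proof uses two lemmas on the resonance function
\[
\Omega=\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_3)-\omega(\xi_4),\qquad \xi_1-\xi_2+\xi_3-\xi_4=0,
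\]
where on the lattice the constraint holds modulo $2\pi/h$.

\begin{lemma}\label{L:res}
Suppose that $\xi_4$ is regular and that one of the four velocities $\omega'(\xi_i)$ differs from each of the other three by at least $K$. Then $|\Omega|\gtrsim K^2$.
\end{lemma}

\begin{proof}
On the line,
\[
|\Omega|=2\kappa|\xi_1-\xi_2||\xi_3-\xi_2|=2\kappa|\xi_4-\xi_3||\xi_4-\xi_1|,
\]
with $|\xi_1-\xi_2|=|\xi_4-\xi_3|$ and $|\xi_3-\xi_2|=|\xi_4-\xi_1|$. Both factors are at least $K/(2\kappa)$.

On the lattice, choose real representatives $\vartheta_i$ of $h\xi_i$ with $\vartheta_1+\vartheta_3=\vartheta_2+\vartheta_4$, and put
\[
a=\tfrac{\vartheta_1-\vartheta_2}2=\tfrac{\vartheta_4-\vartheta_3}2,\qquad
b=\tfrac{\vartheta_3-\vartheta_2}2=\tfrac{\vartheta_4-\vartheta_1}2,\qquad
q=\tfrac{\vartheta_1+\vartheta_3}2=\tfrac{\vartheta_2+\vartheta_4}2 .
\]
Then $|\Omega|=8h^{-2}|\sin a\,\sin b\,\cos q|$. With $v_i=\omega'(\xi_i)=2h^{-1}\sin\vartheta_i$, the formula for a difference of sines gives
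\begin{align*}
|v_1-v_2|,\ |v_3-v_4|&\leq4h^{-1}|\sin a|,\\
|v_2-v_3|,\ |v_1-v_4|&\leq4h^{-1}|\sin b|,\\
|v_1-v_3|,\ |v_2-v_4|&\leq4h^{-1}|\cos q| .
\end{align*}
Every index occurs in every row, so each of $|\sin a|$, $|\sin b|$, $|\cos q|$ is at least $hK/4$. Moreover $\vartheta_4=q+a+b$, so
\[
\kappa/2\leq|\cos\vartheta_4|\leq|\cos q|+|\sin a|+|\sin b| .
\]
Hence one of the three factors is at least $\kappa/6$, and $|\Omega|\geq\kappa K^2/12$.
\end{proof}

\begin{lemma}\label{L:nonres}
Let $f_1,\dots,f_4\in X$ be supported in $J$, $|J|\leq1$, with $f_4$ regular. Suppose that $|\Omega|\geq\lambda$ whenever each $\xi_i$ lies in the Fourier support of $f_i$. If all four functions are regular, then $|\cQ|\ls\lambda^{-1/2}\prod\nm{f_i}_X$. On the lattice one has in any case
\[
|\cQ|\ls\lambda^{-1/2}h^{-1/2}\nm{f_1}_Y\nm{f_2}_Y\nm{f_3}_Y\nm{f_4}_X .
\]
\end{lemma}

\begin{proof}
Choose a Schwartz function $\rho$ with $\int\rho=1$ and $\widehat\rho$ supported in $[-\frac15,\frac15]$, and let
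\[
f^\flat=\int\lambda\rho(\lambda s)\,\cT_sf\,ds .
\]
The spacetime Fourier transform of $f^\flat$ is supported where $|\tau+\omega(\xi)|\leq\lambda/5$. Therefore $\cQ(f_1^\flat,f_2^\flat,f_3^\flat,f_4^\flat)=0$, and $\cQ(f_1,\dots,f_4)$ is a sum of four terms. In the $i$th term the $i$th entry is $f_i-f_i^\flat$, and each other entry is $f_k$ or $f_k^\flat$.

Write $\nm{f}_S=\sup_s\nm{\cT_sf}_{L^4L^\infty}$. By Minkowski's inequality and Lemma~\ref{L:X}(b),
\[
\nm{f-f^\flat}_{L^2L^2}\ls\lambda^{-1/2}\nm{f}_X,\qquad \nm{f^\flat}_{L^\infty L^2}\ls\nm{f}_{L^\infty L^2},\qquad \nm{f^\flat}_{L^4L^\infty}\ls\nm{f}_S .
\]
So for any labeling $j,k,l$ of the remaining indices, the $i$th term is
\[
\ls\lambda^{-1/2}\nm{f_i}_X\nm{f_j}_{L^\infty L^2}\nm{f_k}_S\nm{f_l}_S .
\]
For regular $f$ we have $\nm{f}_S\ls\nm{f}_X$ by \eqref{Str-reg}, which proves the first claim. For the second, choose $j\in\{1,2,3\}\setminus\{i\}$. Then $\nm{f_j}_{L^\infty L^2}\leq\nm{f_j}_Y$, and $f_4$ contributes $\nm{f_4}_X$. By \eqref{Str-Y}, applied also to translates under $\cT_s$, each of the two other functions contributes $h^{-1/4}$ times its $Y$ norm.
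\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
The bound $|J|^{1/2}$ in (a) follows from \eqref{Holder} and \eqref{Str-reg}. For the other bounds, let $\{j,k,l\}=\{1,2,3\}$. Split each of $f_k,f_l$ into a low part $P_{\leq\Lambda K}$ and a high part $P_{>\Lambda K}$. In both (a) and (b), the low parts and $f_4$ are regular.

If both parts are high, then by \eqref{sep} the velocity of $f_4$ differs by at least $K$ from the other three. If both are low, the same holds for the velocity of $f_j$. In these two cases Lemmas~\ref{L:res} and \ref{L:nonres} give the claimed bounds, with $K^{-1}$ in place of $K^{-1+\ep}$.

Otherwise, say $f_k$ is low and $f_l$ is high. Then $|\cQ|\leq\nm{f_kf_j}_{L^2L^2}\nm{f_4f_l}_{L^2L^2}$. In each product the first factor is regular and the velocities are separated by at least $K$. Lemma~\ref{L:bil} gives (a). For (b), apply the same bound on each of $O(h^{-1/2})$ intervals of length at most $h^{1/2}$, and sum.
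\end{proof}

\section{Schr\"odinger-like Dynamics near the Carriers}

From now on $U$ solves \eqref{U-eq} and $r:=\nm{U(0)}_{L^2}\leq R$. We first bound the whole solution on short intervals.

\begin{lemma}\label{L:short}
We have $\nm{U}_Y\ls r$.
\end{lemma}

\begin{proof}
By mass conservation and \eqref{Str-short},
\[
\Big|\int_I\langle\cN(U),g\rangle\,dt\Big|\leq2r^2\nm{U}_{L^2(I;L^\infty)}\nm{g}_{L^2(I;L^\infty)}\ls\big(|I|h^{-1/2}\big)^{2/3}\nm{U}_{X(I)}\nm{g}_X .
\]
The norm $\nm{U}_{X(I)}$ is finite because $U\in C^1_tL^2$. So Lemma~\ref{L:X}(a) gives $\nm{U}_{X(I)}\ls r$ when $|I|h^{-1/2}$ is below a constant depending on $R$. Now use \eqref{glue}.
\end{proof}

Near the carriers this can be upgraded to intervals of unit length.

\begin{proposition}\label{P:apriori}
Let $0<\ep\leq\frac18$ and $N=h^{-1+\ep}$. For small $h$ and every $J$ with $|J|\leq1$,
\begin{gather}
\nm{P_{\leq N}U}_{X(J)}\ls r,\label{apriori}\\
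\nm{P_{\leq2M}\big[\cN(U)-\cN(P_{\leq N}U)\big]}_{X^*(J)}\ls h^{\frac12-2\ep}r^3 .\label{rough}
\end{gather}
\end{proposition}

\begin{proof}
Let $N\leq\Lambda^2K\leq\kappa/(2h)$. The difference $\cN(U)-\cN(P_{\leq\Lambda^2K}U)$ is a sum of trilinear terms, each containing a factor $P_{>\Lambda^2K}U$. Proposition~\ref{P:key}(b) and Lemma~\ref{L:short} give
\begin{equation}\label{rough-K}
\nm{P_{\leq K}\big[\cN(U)-\cN(P_{\leq\Lambda^2K}U)\big]}_{X^*(J)}\ls h^{-1/2}K^{-1+\ep}r^3\ls h^{\frac12-2\ep}r^3 .
\end{equation}
The choice $K=N/\Lambda^2$, which exceeds $2M$ for small $h$, proves \eqref{rough}.

Put $b(K)=\nm{P_{\leq K}U}_{X(J)}$. In \eqref{Holder}, place two factors of the solution in $L^\infty L^2$ and use \eqref{Str-reg} for the other two functions. This gives
\[
\nm{P_{\leq K}\cN(P_{\leq\Lambda^2K}U)}_{X^*(J)}\ls|J|^{1/2}r^2\,b(\Lambda^2K).
\]
Together with \eqref{rough-K} and Lemma~\ref{L:X}(a), we obtain
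\[
b(K)\leq C_0r+C_0|J|^{1/2}\,b(\Lambda^2K).
\]
Suppose first that $C_0|J|^{1/2}\leq\Lambda^{-2/\ep}$. Let $n$ be the largest integer with $\Lambda^{2n}N\leq\kappa/(2h)$, so that $\Lambda^{2n}\simeq h^{-\ep}$. Iterate the inequality $n$ times, starting from $K=N$. At the last step use $b\leq\nm{U}_{X(J)}\ls h^{-1/4}r$, which follows from \eqref{Str-Y} and Lemma~\ref{L:short}. We find
\[
b(N)\leq2C_0r+\Lambda^{-2n/\ep}\,b(\Lambda^{2n}N)\ls r+h\cdot h^{-1/4}r\ls r .
\]
The admissible length of $J$ does not depend on $h$, so \eqref{glue} gives \eqref{apriori} for all $|J|\leq1$.
\end{proof}

\section{Consistency and Stability}

We now prove Theorem~\ref{T:strong}. In this section $\ep=\frac18$ and $N=h^{-7/8}$.

\begin{proposition}\label{P:step}
There is $T_1=T_1(\theta,R)\in(0,1]$ such that the following holds for small $h$. Let $U,\Psi$ be as in Theorem~\ref{T:strong}, with $\Psi_0\in H^p$. If $J=[t_0,t_1)$ and $|J|\leq T_1$, then
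\[
\nm{\Psi^h-\Psi}_{L^\infty(J;L^2)}\ls\nm{\Psi^h(t_0)-\Psi(t_0)}_{L^2}+\gamma,\qquad \gamma:=M^{-p}\nm{\Psi}_{L^\infty(J;H^p)} .
\]
\end{proposition}

\begin{proof}
The left side is at most $2R$, so we may assume $\gamma\leq1$. All spacetime norms are taken over $J$. Let $\Psi_M=P_{\leq M}\Psi=(f_+,f_-)$ and $A=\cE\Psi_M$. By Proposition~\ref{P:NLS}(a), Lemma~\ref{L:E} and \eqref{Str-reg}, the functions $\Psi$, $\Psi_M$ and $A$ are bounded in $X(J)$ and in $L^4L^\infty$.

\smallskip
\noindent\emph{Step 1: an approximate solution.} By Lemma~\ref{L:E},
\begin{gather*}
(\ui\dt-\omega(D))A=\cN(A)-\cB(\Psi_M)+\cE G_0,\\
G_0:=P_{\leq M}\cF(\Psi)-\cF(\Psi_M)-\delta(D)\Psi_M .
\end{gather*}
Write $P_{\leq M}\cF(\Psi)-\cF(\Psi_M)=-P_{>M}\cF(\Psi)+[\cF(\Psi)-\cF(\Psi_M)]$. Then \eqref{Moser} and \eqref{delta-bd} give $\nm{G_0}_{L^1L^2}\ls\gamma$.

To remove the term $\cB$, let $B$ solve $(\ui\dt-\omega(D))B=\cB(\Psi_M)$ with $B(t_0)=0$. The two summands of $\cB(\Psi_M)$ are
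\[
e^{\ui(\beta_\pm x/h-(2\omega_\pm-\omega_\mp)t)}\,b_\pm(t,x-ct),\qquad b_\pm=2\mu f_\pm^2\overline{f_\mp},
\]
and $\widehat{b_\pm}$ is supported in $[-3M,3M]$. Their contributions to $\widehat B(t,\beta_\pm/h+\xi)$ have modulus
\[
\Big|\int_{t_0}^te^{\ui s\Phi_\pm(\xi)}\widehat{b_\pm}(s,\xi)\,ds\Big|,\qquad \Phi_\pm(\xi)=\omega\big(\tfrac{\beta_\pm}h+\xi\big)-2\omega_\pm+\omega_\mp-c\xi .
\]
By \eqref{B-phase}, $|\Phi_\pm|\gtrsim h^{-2}$ on the support. Integration by parts in $s$ gives
\[
\nm{B}_{L^\infty L^2}\ls h^2\sum_\pm\big(\nm{b_\pm}_{L^\infty L^2}+\nm{\dt b_\pm}_{L^1L^2}\big).
\]
The Gagliardo--Nirenberg inequality gives $\nm{b_\pm}_{L^2}\ls\nm{\Psi_M}_{L^2}^2\nm{\Psi_M}_{H^1}$. Using the equation for $\Psi$ and $\nm{\cF(\Psi)}_{L^2L^2}\ls\nm{\Psi}_{L^4L^\infty}^2\nm{\Psi_0}_{L^2}$, we also have
\[
\nm{\dt b_\pm}_{L^1L^2}\ls\nm{\Psi_M}_{L^4L^\infty}^2\nm{\dt\Psi_M}_{L^2L^2}\ls\nm{\Psi_M}_{L^\infty H^2}+\nm{\Psi_0}_{L^2}.
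\]
Since $h^2\leq M^{-p}$ and $h^2M^2\leq h$, we conclude with \eqref{Bern} that
\begin{equation}\label{B-bd}
\nm{B}_{L^\infty L^2}\ls\min\{\gamma,h\},\qquad \nm{B}_{L^\infty L^\infty}\ls h^{1/2}.
\end{equation}
Thus $V=A+B$ is bounded in $L^4L^\infty$ and satisfies
\begin{equation}\label{V-eq}
(\ui\dt-\omega(D))V=\cN(V)+G,\qquad \nm{G}_{L^1L^2}\ls\gamma,
\end{equation}
where $G=\cE G_0+\cN(A)-\cN(V)$.

\smallskip
\noindent\emph{Step 2: the error on short intervals.} Let $w=U-V$ and $y=\nm{w}_{L^\infty L^2}$, so that $y\ls1$. Then
\begin{equation}\label{w-eq}
(\ui\dt-\omega(D))w=\cN(U)-\cN(V)-G .
\end{equation}
Let $I\subset J$ with $|I|\leq h^{1/2}$. By \eqref{Str-short} and Lemma~\ref{L:short}, $\nm{U}_{L^2(I;L^\infty)}\ls1$, and the same bound holds for $V$. Hence $\nm{\cN(U)-\cN(V)}_{L^1(I;L^2)}\ls y$, and Lemma~\ref{L:X}(a) gives
\begin{equation}\label{w-Y}
\nm{\id_Jw}_Y\ls y+\gamma .
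\end{equation}

\smallskip
\noindent\emph{Step 3: the mass of the error.} We have
\[
\cN(U)-\cN(V)=2\mu|U|^2w+2\mu\big(|w|^2+2\Re(V\bar w)\big)V .
\]
When we pair \eqref{w-eq} with $w$ and take imaginary parts, the first term drops out. Therefore, for $t\in J$,
\begin{equation}\label{mass-w}
\nm{w(t)}_{L^2}^2\leq\nm{w(t_0)}_{L^2}^2+C|J|^{1/2}y^2+C\gamma y+4|\cQ(w,w,w,V)|,
\end{equation}
where the entries of $\cQ$ are restricted to $[t_0,t)$.

By \eqref{Bern} and \eqref{B-bd},
\[
|\cQ(w,w,w,B)|\leq|J|\,\nm{B}_{L^\infty L^\infty}\nm{w}_{L^\infty L^\infty}\,y^2\ls|J|y^2 .
\]
In $\cQ(w,w,w,A)$ write $w=P_{\leq N}w+Z$, where $Z=P_{>N}w$. The function $P_{\leq N}w=P_{\leq N}U-A-P_{\leq N}B$ is bounded in $L^4L^\infty$, by \eqref{apriori}, \eqref{Str-reg}, \eqref{Bern} and \eqref{B-bd}. So by \eqref{Holder} every term containing it is $O(|J|^{1/2}y^2)$. For the remaining term, apply Proposition~\ref{P:key}(b) with $K=N/\Lambda^2\geq M$, together with \eqref{w-Y}:
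\[
|\cQ(Z,Z,Z,A)|\ls h^{1/4}(y+\gamma)^3\ls h^{1/4}(y+\gamma)^2 .
\]
Inserting these bounds in \eqref{mass-w} yields
\[
y^2\leq\nm{w(t_0)}_{L^2}^2+C\big(|J|^{1/2}+h^{1/4}\big)y^2+C\gamma y+C\gamma^2 .
\]
If $T_1$ and $h$ are small, it follows that $y\ls\nm{w(t_0)}_{L^2}+\gamma$. Finally, $\nm{U-A}_{L^2}=\nm{\Psi^h-\Psi_M}_{L^2}$. Hence $\nm{w}_{L^2}$ and $\nm{\Psi^h-\Psi}_{L^2}$ differ by at most $\nm{B}_{L^2}+\nm{P_{>M}\Psi}_{L^2}\ls\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strong}]
If $h$ is bounded below, then so is $m_h$, and \eqref{E:strong} follows from mass conservation. So let $h$ be small. We treat $t\geq0$. For negative times the argument is the same, since Lemma~\ref{L:X}(a) and \eqref{mass-w} may be started from either end of $J$.

Let $\Psi'$ solve \eqref{NLS} with data $P_{\leq M}\Psi_0$. Apply Proposition~\ref{P:step} to $\Psi'$ on consecutive intervals of length $T_1$, and use Proposition~\ref{P:NLS}(b) to bound $\gamma$. This gives
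\[
\nm{\Psi^h(t)-\Psi'(t)}_{L^2}\ls e^{Ct}\big(\nm{\Psi^h(0)-P_{\leq M}\Psi_0}_{L^2}+M^{-p}\nm{P_{\leq M}\Psi_0}_{H^p}\big).
\]
Proposition~\ref{P:NLS}(b) also gives $\nm{\Psi(t)-\Psi'(t)}_{L^2}\ls e^{Ct}\nm{P_{>M}\Psi_0}_{L^2}$. It remains to note that
\[
\nm{P_{>M}\Psi_0}_{L^2}+M^{-p}\nm{P_{\leq M}\Psi_0}_{H^p}\ls\nm{m_h(D)\Psi_0}_{L^2}.\qedhere
\]
\end{proof}

\section{Convergence of the Flows}

We turn to bounded data. Fix $0<\sigma<1$, and let $\ep=(1-\sigma)/8$ and $N=h^{-1+\ep}$. Then
\begin{equation}\label{eps}
\sigma+\ep<1,\qquad h^{\frac12-2\ep}\leq h^{\sigma/2}\leq M^{-\sigma}.
\end{equation}
Let $U,\Psi$ be as in Theorem~\ref{T:weak}, and put $\Psi_M=P_{\leq M}\Psi$ and $\Psi^h_M=P_{\leq M}\Psi^h$. For small $h$ both are bounded in $X(J)$, $|J|\leq1$, by Proposition~\ref{P:NLS}(a), \eqref{apriori} and Lemma~\ref{L:E}. We first show that they almost solve the same equation.

\begin{proposition}\label{P:resid}
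Define $G$ and $G^h$ by
\[
(\ui\dt-H)\Psi_M=P_{\leq M}\cF(\Psi_M)+G,\qquad (\ui\dt-H)\Psi^h_M=P_{\leq M}\cF(\Psi^h_M)+G^h .
\]
For small $h$, $|J|\leq1$ and $1\leq K\leq M$,
\[
\nm{P_{\leq K}G}_{X^*(J)}+\nm{P_{\leq K}G^h}_{X^*(J)}\ls(K/M)^\sigma .
\]
\end{proposition}

\begin{proof}
Let $g=P_{\leq K}g$ be a pair supported in $J$ with $\nm{g}_X\leq1$. We have $G=P_{\leq M}[\cF(\Psi)-\cF(\Psi_M)]$, and each trilinear term in this difference contains a factor $P_{>M}\Psi$. If $K\leq M/\Lambda^2$, then Proposition~\ref{P:key}(a), applied with $M/\Lambda^2$ in place of $K$, gives
\[
\Big|\int\langle G,g\rangle\,dt\Big|\ls M^{-1+\ep}\leq(K/M)^\sigma .
\]
If $K>M/\Lambda^2$, then \eqref{Holder} gives the bound $O(1)$, which suffices.

For $G^h$, apply $P_{\leq M}$ to \eqref{U-eq} and use Lemma~\ref{L:E} with $\cE\Psi_M^h=P_{\leq M}U$. With $W=P_{\leq N}U$, this yields
\begin{align*}
\langle G^h,g\rangle={}&\langle\delta(D)\Psi_M^h,g\rangle+\langle\cB(\Psi_M^h),\cE g\rangle\\
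&+\langle\cN(U)-\cN(W),\cE g\rangle+\langle\cN(W)-\cN(P_{\leq M}W),\cE g\rangle .
\end{align*}
Here $\cE g=P_{\leq K}\cE g$ and $\nm{\cE g}_X\ls1$. We integrate each term over $J$.

The first term contributes $O((K/M)^p)$ by \eqref{delta-bd}. In the second, all four functions are regular, and $|\Omega|\gtrsim h^{-2}$ by \eqref{B-phase}. It therefore contributes $O(h)$ by Lemma~\ref{L:nonres}. The third contributes $O(M^{-\sigma})$ by \eqref{rough} and \eqref{eps}. In the fourth, $W$ is regular and bounded in $X(J)$ by \eqref{apriori}, so it is estimated exactly as $G$ was.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weak}]
By mass conservation, \eqref{E:weak1} is trivial if $K\geq M$ or if $h$ is bounded below. As before we take $h$ small and $t\geq0$. Let $E=\Psi^h_M-\Psi_M$. For $J=[t_0,t_1)$ with $|J|\leq1$, define
\[
z=\sup_{K\geq1}\,(M/K)^\sigma\nm{P_{\leq K}E}_{X(J)},\qquad z_0=\sup_{K\geq1}\,(M/K)^\sigma\nm{P_{\leq K}E(t_0)}_{L^2}.
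\]
Both are finite, and only $K\leq M$ matters in the suprema.

The difference $\cF(\Psi^h_M)-\cF(\Psi_M)$ is a sum of trilinear terms with one factor from $E$ and two factors bounded in $X(J)$. Fix $1\leq K\leq M$ and decompose
\[
E=P_{\leq\Lambda^2K}E+\sum_{j\geq0}P_{>2^j\Lambda^2K}P_{\leq2^{j+1}\Lambda^2K}E .
\]
Use \eqref{Holder} for the first piece, and Proposition~\ref{P:key}(a) with $2^jK$ in place of $K$ for the $j$th piece. We obtain
\[
\nm{P_{\leq K}[\cF(\Psi^h_M)-\cF(\Psi_M)]}_{X^*(J)}\ls\eta(|J|)\,(K/M)^\sigma z,
\]
where
\[
\eta(T)=T^{1/2}+\sum_{j\geq0}2^{j\sigma}\min\{T^{1/2},2^{-j(1-\ep)}\}.
\]
By \eqref{eps} and dominated convergence, $\eta(T)\to0$ as $T\to0$. Lemma~\ref{L:X}(a) and Proposition~\ref{P:resid} now give $z\ls z_0+1+\eta(|J|)z$. Hence $z\ls z_0+1$ whenever $|J|$ is below a constant independent of $h$. Since $E(0)=0$ and $E$ is continuous in $L^2$, iteration over consecutive intervals proves \eqref{E:weak1}.

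For \eqref{E:weak2}, apply \eqref{E:weak1} with an exponent $\sigma'\in(\sigma,1)$ and use mass conservation for $K>M$:
\[
\nm{\Psi^h(t)-\Psi(t)}_{H^{-\sigma}}^2\ls e^{2C|t|}\sum_{K=1,2,4,\dots}K^{-2\sigma}\min\{1,(K/M)^{2\sigma'}\}\ls e^{2C|t|}M^{-2\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
(i) Let $\Phi^h$ solve \eqref{NLS} with data $\cR_\theta(0)U^h(0)$. By \eqref{E:weak2} and the $L^2$ bounds, $\cR_\theta(t)U^h(t)-\Phi^h(t)\rightharpoonup0$ uniformly for $|t|\leq T$. By Proposition~\ref{P:NLS}(c), $\Phi^h(t)\rightharpoonup\Psi(t)$ uniformly as well.

(ii) If $\widehat F$ and $\widehat G$ have compact support and $h$ is small, then
\[
\big\langle\cE_{\theta_i}(t)F,\cE_{\theta_j}(t)G\big\rangle=\id_{i=j}\,\langle F,G\rangle\qquad\text{for all }t .
\]
The operators $\cE_\theta(t)$ are contractions. So this identity holds in the limit $h\to0$ for all $F,G\in L^2$, uniformly in $t$ and for $F,G$ in compact sets. The hypothesis therefore implies $\cR_{\theta_j}(0)U^h(0)\rightharpoonup\Psi_j(0)$ and $\nm{U^h(0)}_{L^2}^2\to\sum_j\nm{\Psi_j(0)}_{L^2}^2$. The orbits $\{\Psi_j(t):|t|\leq T\}$ are compact, so uniformly for $|t|\leq T$,
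\begin{align*}
\Big\|U^h(t)-\sum_j\cE_{\theta_j}(t)\Psi_j(t)\Big\|_{L^2}^2
={}&\nm{U^h(t)}_{L^2}^2-2\Re\sum_j\big\langle\cR_{\theta_j}(t)U^h(t),\Psi_j(t)\big\rangle\\
&+\sum_j\nm{\Psi_j(t)}_{L^2}^2+o(1).
\end{align*}
The right side tends to zero by (i) and the conservation of mass for both flows.
\end{proof}

\section{Optimality}\label{S:sharp}

\begin{proposition}\label{P:sharp}
Let $|\theta|<\frac\pi2$, $0<s\leq p$ and $0<\sigma<1$, and let $h$ be small. Among solutions with $\Psi^h(0)=\Psi(0)=\Psi_0$, there is one with
\[
\nm{\Psi_0}_{H^s}\leq1\quad\text{and}\quad\nm{\Psi^h(1)-\Psi(1)}_{L^2}\gtrsim M^{-s},
\]
and there is one with
\[
\nm{\Psi_0}_{L^2}\leq1\quad\text{and}\quad\nm{\Psi^h(1)-\Psi(1)}_{H^{-\sigma}}\gtrsim M^{-\sigma}.
\]
\end{proposition}

\begin{proof}
Fix $g$ with $\nm{g}_{L^2}=1$ and $\widehat g$ supported in $[-1,1]$. For $0<r\leq1$ let $\Psi_0=(re^{\ui Mx}g,0)$ and $U(0)=\cE(0)\Psi_0$. By Propositions~\ref{P:NLS}(a) and \ref{P:apriori}, \eqref{Holder}, and Duhamel's formula,
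\[
\Psi(1)=e^{-\ui H}\Psi_0+O(r^3),\qquad P_{\leq2M}\Psi^h(1)=e^{-\ui(H+\delta(D))}\Psi_0+O(r^3)
\]
in $L^2$. By \eqref{delta}, as $h\to0$ the function $\delta_+$ converges uniformly on $[M-1,M+1]$ to $-\frac1{12}$ if $\theta=0$, and to $-\frac13\sin\theta$ otherwise. Hence $|e^{-\ui\delta_+}-1|\gtrsim1$ there. It follows that
\[
\nm{P_{\leq2M}(\Psi^h(1)-\Psi(1))}_{L^2}\gtrsim r
\]
for all $r\leq r_0$, where $r_0\leq1$ is independent of $h$. Take $r=r_0(3M)^{-s}$ for the first claim and $r=r_0$ for the second.
\end{proof}

At the inflection point $\frac\pi2$, the analogue of \eqref{R-def} is
\[
\widehat{\psi^h}(t,\xi)=e^{\ui t(2h^{-2}+2h^{-1}\xi)}\,\widehat U\big(t,\tfrac\pi{2h}+\xi\big)\,\id_{(-\pi,\pi)}(h\xi).
\]
For this envelope, the weak limit of the data does not determine the weak limit of the solution.

\begin{proposition}\label{P:infl}
There are two families of solutions of \eqref{U-eq}, bounded in $L^2$ as $h\to0$, for which $\psi^h(0)$ has the same weak limit, while $\psi^h(t)$ has different weak limits for every small $t\neq0$.
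\end{proposition}

\begin{proof}
For a Schwartz function $f$, let
\[
v_f(t)=fe^{-2\ui\mu t|f|^2},\qquad A(t,x)=e^{\ui(\pi x/(2h)-2t/h^2)}\,v_f(t,x-2t/h).
\]
Then $(\ui\dt-\omega(D))A-\cN(A)$ has modulus $h^{-2}|v_f(\cdot+h)-v_f(\cdot-h)-2h\partial_xv_f|$, evaluated at $(t,x-2t/h)$. This is $O_f(h)$ in $L^2(h\Z)$ for $|t|\leq1$. If $U(0)=A(0)$, then by \eqref{Bern} the function $y=\nm{U-A}_{L^2}$ satisfies
\[
|y'|\leq C_f\big((1+h^{-1}y^2)y+h\big).
\]
A continuity argument gives $y=O_f(h)$. Hence $\psi^h(t)\to v_f(t)$ in $L^2$, uniformly for $|t|\leq1$.

Let $g\neq0$ be a real Schwartz function. For the first family take $f=g$. For the second take $f=(1+e^{\ui kx})g$, where $k=k(h)\to\infty$ so slowly that $\sup_{|t|\leq1}\nm{\psi^h(t)-v_f(t)}_{L^2}\to0$. In both cases $\psi^h(0)\rightharpoonup g$. At time $t$ the first family converges to $g-2\ui\mu tg^3+O(t^2)$. The second converges weakly to
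\[
\frac g{2\pi}\int_0^{2\pi}(1+e^{\ui\alpha})\exp\big(-2\ui\mu tg^2|1+e^{\ui\alpha}|^2\big)\,d\alpha=g-6\ui\mu tg^3+O(t^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{Ch} Q. Chauleur, \emph{Growth of Sobolev norms and strong convergence for the discrete nonlinear Schr\"odinger equation}, Nonlinear Anal. 242 (2024).

\bibitem{CCSU} M. Chirilus-Bruckner, C. Chong, G. Schneider and H. Uecker, \emph{Separation of internal and interaction dynamics for NLS-described wave packets with different carrier waves}, J. Math. Anal. Appl. 347 (2008).

\bibitem{Choi} B. Choi, \emph{Long-time continuum limits for twisted Schr\"odinger lattices}, arXiv:2609.34081.

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988).

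\bibitem{GM} O. Goubet and L. Molinet, \emph{Global attractor for weakly damped nonlinear Schr\"odinger equations in $L^2(\R)$}, Nonlinear Anal. 71 (2009).

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{HY} Y. Hong and C. Yang, \emph{Strong convergence for discrete nonlinear Schr\"odinger equations in the continuum limit}, SIAM J. Math. Anal. 51 (2019).

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023).

\bibitem{IZ1} L. Ignat and E. Zuazua, \emph{Numerical dispersive schemes for the nonlinear Schr\"odinger equation}, SIAM J. Numer. Anal. 47 (2009).

\bibitem{IZ2} L. Ignat and E. Zuazua, \emph{Convergence rates for dispersive approximation schemes to nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 98 (2012).

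\bibitem{KOVW} R. Killip, Z. Ouyang, M. Visan and L. Wu, \emph{Continuum limit for the Ablowitz--Ladik system}, Nonlinearity 36 (2023).

\bibitem{KLS} K. Kirkpatrick, E. Lenzmann and G. Staffilani, \emph{On the continuum limit for discrete NLS with long-range lattice interactions}, Comm. Math. Phys. 317 (2013).

\bibitem{KL} H. Koch and R. Liu, \emph{The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit}, arXiv:2609.27190.

\bibitem{KT1} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{KT2} H. Koch and D. Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007).

\bibitem{KTz} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003).

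\bibitem{O} Z. Ouyang, \emph{Lattice approximations to NLS}, arXiv:2410.18949.

\bibitem{SK} A. Stefanov and P. G. Kevrekidis, \emph{Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations}, Nonlinearity 18 (2005).

\bibitem{Ts} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987).

\end{thebibliography}

\end{document}
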